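\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A sharp local velocity bound]{A sharp local bound on the velocity in axially symmetric Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be an axially symmetric solution of the three-dimensional Navier--Stokes equations with initial energy $\cE=\|v_0\|_{L^2}^2$, and let $r$ be the distance to the axis. With no assumption on the swirl, we prove
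\[
|v(x,t)|\le \frac{C\cE}{r^2},\qquad 0<r\le\min\{\cE,\sqrt t\},
\]
where $C$ is absolute. Moreover $v=o(r^{-2})$ as $r\to0$, uniformly in $x_3$ and in $t\ge t_0>0$. This improves the bound $C|\ln r|^{1/2}r^{-2}$ of Lei, Navas and Zhang, which requires $rv_\theta$ to be bounded. The proof rests on a local estimate, which we show to be optimal by means of colliding vortex rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how large the speed of an axially symmetric viscous flow can be at distance $r$ from the axis, in terms of the energy and the dissipation nearby. As a consequence, the speed of every finite energy flow is $o(r^{-2})$ at positive times. We begin with the equations. The Navier--Stokes system is
\begin{equation}\label{NS}
\p_tv+(v\cdot\nabla)v+\nabla p=\Delta v,\qquad \Div v=0 .
\end{equation}
For $x\in\R^3$ write $x'=(x_1,x_2,0)$, $r=|x'|$ and $z=x_3$. A solution is axially symmetric if $v=v_re_r+v_\theta e_\theta+v_ze_z$, with components independent of the angle $\theta$. Put
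\[
b=v_re_r+v_ze_z,\qquad \omega_\theta=\p_zv_r-\p_rv_z,\qquad
\Gamma=rv_\theta,\qquad \Omega=\frac{\omega_\theta}{r},\qquad b_\pm=b\pm\frac2r e_r .
\]
With $\Delta=\p_r^2+r^{-1}\p_r+\p_z^2$, one has the classical equations
\begin{align}
\p_t\Gamma+b_+\cdot\nabla\Gamma-\Delta\Gamma&=0,\label{Gam}\\
\p_t\Omega+b_-\cdot\nabla\Omega-\Delta\Omega&=\p_z\big(v_\theta^2/r^2\big).\label{Om}
\end{align}
Both drifts $b_\pm$ are divergence free in $\{r>0\}$.

Flows with $v_\theta=0$ are globally smooth, by Ladyzhenskaya \cite{L} and Ukhovskii and Yudovich \cite{UY}; see also \cite{LMNP}. With swirl the question is open. Chen, Strain, Tsai and Yau \cite{CSTY} and Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} showed that the bound
\begin{equation}\label{crit}
|v(x,t)|\le C/r
\end{equation}
rules out singularities. It is therefore natural to ask which bounds hold a priori. Burke Loftus and Zhang \cite{BZ} obtained $|\omega_\theta|\le Cr^{-5}$. Lei, Navas and Zhang \cite{LNZ} then proved, for smooth solutions with $v_0\in L^2$ and $rv_{0,\theta}\in L^\infty$, and for times away from the initial time, that
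\begin{equation}\label{LNZ}
|v_r|+|v_z|\le \frac{C|\ln r|^{1/2}}{r^2},\qquad |\omega_\theta|\le\frac{C|\ln r|}{r^{7/2}}
\end{equation}
for small $r$, with $C$ depending on the data. To our knowledge these are still the best known bounds; see \cite{LZ} and the survey \cite{Z1}.

We call a solution \emph{regular} in a space-time region if $v$ and all its spatial derivatives are locally Lipschitz in $(x,t)$ there, and \eqref{NS} holds almost everywhere for some pressure. Our main result is the following.

\begin{theorem}\label{main}
Let $v$ be an axially symmetric solution in $\R^3\times(0,T)$, $T\le\infty$, which is regular for $r>0$ and satisfies
\begin{equation}\label{energy}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2\,ds\le\cE:=\|v_0\|_{L^2}^2,\qquad 0<t<T .
\end{equation}

{\rm(a)} There is an absolute constant $C$ such that, for all $r>0$ and $0<t<T$,
\[
|v(x,t)|\le C\left(\frac{\cE}{r^2}+\frac{\sqrt{\cE/r}}{\min\{r,\sqrt t\}}\right).
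\]

{\rm(b)} Fix $t_0\in(0,T)$ and let $M(r)=\sup\{|v(x,t)|:\ |x'|=r,\ t_0\le t<T\}$. Then
\[
\lim_{r\to0}r^2M(r)=0,\qquad\text{and}\qquad
\int_0^{\sqrt{t_0}}\big(r^2M(r)\big)^q\,\frac{dr}{r}<\infty\quad\text{for every } q>1 .
\]
\end{theorem}

Thus the logarithm in the velocity bound \eqref{LNZ} is replaced by a factor tending to zero, and the hypothesis $rv_{0,\theta}\in L^\infty$ is dropped. The theorem follows from a local estimate in the solid torus
\[
\cT(x)=\{y\in\R^3:\ (|y'|-r)^2+(y_3-x_3)^2<r^2/4\},\qquad r=|x'|>0 .
\]

\begin{theorem}\label{local}
Let $0<h\le r^2$, and let $v$ be a regular axially symmetric solution in $\cT(x)\times(t-h,t]$. Suppose that $E,D>0$ satisfy
\[
\sup_{t-h<s\le t}\int_{\cT(x)}|v|^2\,dy\le E,\qquad \int_{t-h}^t\int_{\cT(x)}|\nabla v|^2\,dy\,ds\le D,
\]
and put $D_*=D\ln(e+E/D)$, so that $D_*\le E+D$. Then, with $C$ absolute,
\begin{align}
|v(x,t)|&\le C\left(\frac{D_*}{r^2}+\sqrt{\frac{D_*}{rh}}+\frac{\sqrt E}{r^{3/2}}\right),\label{locv}\\
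|\omega_\theta(x,t)|&\le C\sqrt{\frac{E+D}{r}}\left(\frac{E+D}{r^3}+\frac1h\right).\label{locw}
\end{align}
\end{theorem}

In particular $|\omega_\theta|\le C\cE^{3/2}r^{-7/2}$ for $r\le\min\{\cE,\sqrt t\}$ in the setting of Theorem \ref{main}. The next result shows that the leading powers in Theorem \ref{local} are attained.

\begin{theorem}\label{sharp}
There are absolute constants $c,C,\cE_*>0$ such that the following holds for $\cE\ge\cE_*$. Consider smooth axially symmetric solutions in $\R^3\times[0,T)$ which satisfy \eqref{energy} and $\curl v_0=0$ in $\{r>1\}$.

{\rm(a)} Every such solution satisfies $|v|\le C\cE$ and $|\omega_\theta|\le C\cE^{3/2}$ for $r\ge3$ and $0\le t<T$.

{\rm(b)} There is such a solution, global and without swirl, for which
\[
\sup_{3\le r\le C,\ t>0}|v|\ge c\,\cE,\qquad \sup_{3\le r\le C,\ t>0}|\omega_\theta|\ge c\,\cE^{3/2}.
\]
\end{theorem}

\begin{remark}
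Theorem \ref{main} covers the smooth solutions of \cite{LNZ}. It also covers axially symmetric suitable Leray--Hopf solutions at all positive times, since by \cite{CKN} their singular points lie on the axis.
\end{remark}

\begin{remark}\label{scope}
Rescaling the examples of Theorem \ref{sharp} gives swirl free solutions in $\cT(x)\times(t-r^2,t]$ with $E+D\le C$, $r$ arbitrarily small and $|v(x,t)|\ge cr^{-2}$; see the end of Section 4. The same is true for $|\omega_\theta|\ge cr^{-7/2}$. So the exponents $2$ and $7/2$ cannot be lowered by using only the energy bound, the bound on $rv_\theta$, and the equations in $\cT(x)$.

We do not prove \eqref{crit}. We also do not decide whether the exponent $2$ can be lowered for a fixed solution in $\R^3$ at times $t\ge t_0$. By \eqref{locv}, a power decay of the dissipation near the axis would lower it.
\end{remark}

Let us mention some related work. Regularity under a logarithmic decay of $\Gamma$ at the axis was proved by Lei and Zhang \cite{LZ}, Wei \cite{W} and Palasek \cite{P}, and regularity under a one-sided bound on $v_r$ by Zhang \cite{Z2}. Those results are conditional. A priori bounds for the other two components of the vorticity were given in \cite{BZ} and by Zhang and Tong \cite{ZT}.

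We now describe the proofs. From \cite{LNZ} we take the reduction to two dimensions away from the axis, the use of \eqref{Om}, and the recovery of $b$ by a local Biot--Savart law. There are three further ingredients. First, we work on a time interval of length about $1/V$, where $V$ is the still unknown local maximum of the speed. On such an interval the drift cannot carry fluid across the region, and it drops out of the estimates, as a divergence free drift does in the whole space \cite{N}. Second, a barrier for \eqref{Gam} bounds the swirl in terms of the dissipation, which replaces the hypothesis on $rv_{0,\theta}$. Third, a logarithmic interpolation of Brezis--Gallouet type \cite{BG} bounds the speed by a multiple of $\sqrt V$ plus a small fraction of $V$. A point selection argument then closes the estimate.

The examples are anti-parallel vortex rings, whose inviscid dynamics was described in \cite{CGV}. The idea of playing their decreasing vertical moment against the energy is due to Choi and Jeong \cite{CJ}, and was developed for the Euler equations in \cite{GMT,EY}. We use it for viscous rings, up to a time comparable to the diffusion time of their cores.

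The letters $C$ and $c$ stand for positive absolute constants, which may vary. Section 2 contains the estimates for $\omega_\theta$. Theorems \ref{local} and \ref{main} are proved in Section 3, and Theorem \ref{sharp} in Section 4. The appendix improves the bound of \cite{ZT}.

\section{A priori bound for $\omega_\theta$}

Let $v$ be as in Theorem \ref{local}. Under the scaling $v\mapsto rv(r\,\cdot,r^2\,\cdot)$, the numbers $E,D,D_*$ are divided by $r$ and $h$ is divided by $r^2$. Both \eqref{locv} and \eqref{locw} are invariant. So we may assume that $|x'|=1$, $x_3=0$, $t=0$ and $h\le1$.

From now on $\xi=(r,z)$ is a variable point of the meridian half plane, $\xi_0=(1,0)$, and $B_\rho(\xi)$ is a planar disc. The solution is given in $B_{1/2}(\xi_0)\times(-h,0]$, where $1/2\le r\le3/2$. We integrate by parts with respect to $d\mu=r\,dr\,dz$, for which $\Delta$ is symmetric and $b_\pm$ are divergence free. This measure is comparable to $dr\,dz$. Since
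\[
|\nabla v|^2=|\nabla v_r|^2+|\nabla v_\theta|^2+|\nabla v_z|^2+r^{-2}(v_r^2+v_\theta^2),
\]
we have, on $B_{1/2}(\xi_0)\times(-h,0]$,
\begin{equation}\label{ED}
\sup_s\int|v|^2\,d\mu\le CE,\qquad
\iint\big(\Omega^2+|\nabla v_\theta|^2+|\nabla\Gamma|^2\big)\,d\mu\,ds\le CD .
\end{equation}
We use cylinders $Q=B_\rho(\xi_1)\times(t_1-\tau,t_1]$ whose closure lies in this region. In particular $\rho\le1/2$.

The first lemma is De Giorgi's estimate. What matters is that its constant depends neither on the drift nor on the ratio $\rho^2/\tau$.

\begin{lemma}\label{DG}
Suppose that $\tau\le\rho^2$, and that $\beta$ is divergence free with respect to $\mu$, with $|\beta|\le\rho/\tau$ in $Q$. Let $f,\nabla f,g$ be Lipschitz and
\[
\p_sf+\beta\cdot\nabla f-\Delta f\le\p_zg\quad\text{a.e. in }Q .
\]
Then
\[
\sup_{B_{\rho/2}(\xi_1)\times(t_1-\tau/2,\,t_1]}f\le C\big(\tau^{-1}\|f_+\|_{L^2(Q)}+\tau^{1/2}\|g\|_{L^\infty(Q)}\big).
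\]
\end{lemma}

\begin{proof}
Let $k>\tau^{1/2}\|g\|_{L^\infty(Q)}$. For $j\ge0$ put $k_j=k(1-2^{-j})$, $\sigma_j=(1+2^{-j})/2$ and
\[
Q_j=B_{\sigma_j\rho}(\xi_1)\times(t_1-\sigma_j\tau,t_1],\qquad Y_j=\iint_{Q_j}(f-k_j)_+^2\,d\mu\,ds .
\]
The set $A_j=Q_j\cap\{f>k_{j+1}\}$ has measure $|A_j|\le4^{j+1}k^{-2}Y_j$. Choose a cut-off function $0\le\psi_j\le1$ which equals $1$ on $Q_{j+1}$, vanishes near the parabolic boundary of $Q_j$, and satisfies $|\nabla\psi_j|\le C2^j/\rho$ and $|\p_s\psi_j|\le C2^j/\tau$. By the hypotheses,
\begin{equation}\label{cut}
|\p_s\psi_j|+|\beta||\nabla\psi_j|+|\nabla\psi_j|^2\le C4^j/\tau .
\end{equation}
Write $u=(f-k_{j+1})_+$ and $\psi=\psi_j$. Testing with $u\psi^2$ gives
\begin{multline*}
\frac12\frac{d}{ds}\int(u\psi)^2d\mu+\int|\nabla(u\psi)|^2d\mu\\
\le\int u^2\big(\psi\p_s\psi+\psi\beta\cdot\nabla\psi+|\nabla\psi|^2\big)d\mu-\int g\,\p_z(u\psi^2)\,d\mu .
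\end{multline*}
Here $|\p_z(u\psi^2)|\le|\nabla(u\psi)|+u|\nabla\psi|$, and this vanishes almost everywhere outside $A_j$. By Young's inequality and \eqref{cut},
\[
\sup_s\int(u\psi)^2d\mu+\iint|\nabla(u\psi)|^2d\mu\,ds\le \frac{C4^j}{\tau}Y_j+C\|g\|_{L^\infty}^2|A_j|\le \frac{C4^j}{\tau}Y_j .
\]
The planar inequality $\|\phi\|_{L^4}^4\le C\|\phi\|_{L^2}^2\|\nabla\phi\|_{L^2}^2$ now yields
\[
Y_{j+1}\le|A_j|^{1/2}\Big(\iint(u\psi)^4d\mu\,ds\Big)^{1/2}\le \frac{C8^j}{k\tau}Y_j^{3/2}.
\]
If also $k\ge C'\tau^{-1}Y_0^{1/2}$ with $C'$ large, induction gives $Y_j\le64^{-j}Y_0$. Hence $f\le k$ on $\bigcap_jQ_j$.
\end{proof}

We apply the lemma on cylinders which are short compared with the speed. Assume that, for some $V>0$ and $0<\eps\le1/4$,
\begin{equation}\label{short}
|v|\le V\ \text{ in }Q,\qquad \tau\le\eps\min\{\rho/V,\ \rho^2\}.
\end{equation}
Then $|b_\pm|\le V+4\le\rho/\tau$ in $Q$. The constants in the next lemma and in Proposition \ref{key} do not depend on $\eps$.

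\begin{lemma}\label{vort}
Under \eqref{short},
\begin{align}
\|\omega_\theta(\cdot,t_1)\|_{L^\infty(B_{\rho/2}(\xi_1))}&\le C\big(\sqrt D/\tau+\sqrt\tau\,V^2\big),\label{winf}\\
\|\omega_\theta(\cdot,t_1)\|_{L^2(B_{\rho/2}(\xi_1))}&\le C\sqrt{D/\tau}.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{winf}, apply Lemma \ref{DG} to $f=\pm\Omega$, with $\beta=b_-$ and $g=\pm v_\theta^2/r^2$, and use \eqref{ED}. For \eqref{w2}, test \eqref{Om} with $\Omega\psi_0^2$, this time without integrating the source by parts. By \eqref{cut} and \eqref{ED},
\[
\int(\Omega\psi_0)^2(\cdot,t_1)\,d\mu\le\frac C\tau\iint_Q\Omega^2d\mu\,ds+CV\iint_Q|\Omega||\p_zv_\theta|\,d\mu\,ds\le C(\tau^{-1}+V)D .
\]
Since $V\tau\le1$, the claim follows.
\end{proof}

\section{Velocity bound, proof of Theorems \ref{local} and \ref{main}}

We keep the normalization of Section 2. The main step is to turn the assumed bound $V$ into a better one at the center of the top of $Q$.

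\begin{proposition}\label{key}
There is an absolute constant $C_0$ such that \eqref{short} implies
\[
|v(\xi_1,t_1)|\le C_0\left(\frac{\sqrt E}{\sqrt\eps\,\rho}+\sqrt{\frac{D_*}{\tau}}+\sqrt\eps\,V\right).
\]
\end{proposition}

\begin{proof}
Introduce
\[
\delta=\sqrt\tau,\qquad \lambda=\min\big\{\sqrt\eps\,\rho,\ \delta\sqrt{1+E/D}\big\},\qquad \ell=1+\ln(\lambda/\delta).
\]
Then $\delta\le\lambda\le\rho/2$ and $\ell\le2\ln(e+E/D)$. Therefore
\begin{equation}\label{defS}
S:=\frac{\sqrt E}{\lambda}+\sqrt{\frac{\ell D}{\tau}}\le \frac{\sqrt E}{\sqrt\eps\,\rho}+C\sqrt{\frac{D_*}{\tau}} .
\end{equation}
It suffices to prove $|v(\xi_1,t_1)|\le C(S+\sqrt\eps\,V)$. We shall use twice the elementary bound
\begin{equation}\label{log}
\int_{B_\lambda(0)}\frac{d\zeta}{\max\{\delta,|\zeta|\}^2}\le2\pi\ell .
\end{equation}

\textbf{Step 1: The components $v_r$ and $v_z$.} The function $F=v_r-iv_z$ satisfies
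\[
(\p_r+i\p_z)F=-v_r/r+i\omega_\theta .
\]
Let $\chi$ be a cut-off function supported in $B_\lambda(\xi_1)$, with $\chi=1$ on $B_{\lambda/2}(\xi_1)$ and $|\nabla\chi|\le C/\lambda$. The Cauchy--Pompeiu formula for $\chi F$ at time $t_1$ gives
\[
|b(\xi_1,t_1)|\le \frac{C}{\lambda^2}\int_{B_\lambda(\xi_1)}|b|\,d\xi+C\int_{B_\lambda(\xi_1)}\frac{|v_r|+|\omega_\theta|}{|\xi-\xi_1|}\,d\xi .
\]
The first term is at most $C\sqrt E/\lambda$, and $v_r$ contributes at most $C\lambda V$. For $\omega_\theta$ we use \eqref{winf} in $B_\delta(\xi_1)$, and \eqref{w2} with \eqref{log} in the remaining annulus. We obtain
\[
|b(\xi_1,t_1)|\le C\Big(\frac{\sqrt E}{\lambda}+\lambda V+\tau V^2+\sqrt{\frac{\ell D}{\tau}}\Big)\le C(S+\sqrt\eps\,V),
\]
because $\lambda\le\sqrt\eps$ and $\tau V\le\eps$.

\textbf{Step 2: The swirl at a good time.} By \eqref{ED} there is a time $s_0\in(t_1-\tau,t_1-\tau/2)$ with
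\[
\|\nabla\Gamma(\cdot,s_0)\|_{L^2(B_\rho(\xi_1))}\le C\sqrt{D/\tau}.
\]
For $\xi\in B_{\rho/2}(\xi_1)$ and $0<a\le\lambda$, let $\Gamma_a(\xi)$ be the Lebesgue average of $\Gamma(\cdot,s_0)$ over $B_a(\xi)$. Then $|\Gamma_\lambda|\le C\sqrt E/\lambda$, and
\[
\frac{d}{da}\Gamma_a(\xi)=\frac1{\pi a^3}\int_{B_a(0)}\zeta\cdot\nabla\Gamma(\xi+\zeta,s_0)\,d\zeta .
\]
Integrating from $\delta$ to $\lambda$ and using \eqref{log}, we find
\[
|\Gamma_\lambda(\xi)-\Gamma_\delta(\xi)|\le\frac1{2\pi}\int_{B_\lambda(0)}\frac{|\nabla\Gamma(\xi+\zeta,s_0)|}{\max\{\delta,|\zeta|\}}\,d\zeta\le C\sqrt{\ell D/\tau}.
\]
Hence $|\Gamma_\delta|\le k:=CS$ in $B_{\rho/2}(\xi_1)$. It follows that
\begin{equation}\label{good}
\big\|(|\Gamma(\cdot,s_0)|-k)_+\big\|_{L^2(B_{\rho/2}(\xi_1))}\le\|\Gamma(\cdot,s_0)-\Gamma_\delta\|_{L^2(B_{\rho/2}(\xi_1))}\le C\delta\sqrt{D/\tau}=C\sqrt D .
\end{equation}

\textbf{Step 3: The swirl at time $t_1$.} In $B_{\rho/2}(\xi_1)\times[s_0,t_1]$ consider the barrier
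\[
H(\xi,s)=\frac{6V}{\rho^2}\Big(|\xi-\xi_1|^2+(V\rho+7)(s-s_0)\Big).
\]
In this disc,
\[
\big|b_+\cdot\nabla|\xi-\xi_1|^2\big|\le(V+4)\rho\le V\rho+2,\qquad \Delta|\xi-\xi_1|^2\le4+2\rho\le5 .
\]
So $H$ is a supersolution of \eqref{Gam}. On the lateral boundary $H\ge3V/2\ge|\Gamma|$, while $H(\xi_1,t_1)\le48\eps V$ by \eqref{short}.

Thus each of the functions $f=\pm\Gamma-k-H$ is a subsolution of \eqref{Gam}, and $f_+$ vanishes on the lateral boundary. Testing with $f_+$ shows that $\int_{B_{\rho/2}(\xi_1)} f_+^2\,d\mu$ is nonincreasing in time. By \eqref{good}, it is at most $CD$ on $[s_0,t_1]$. Now apply Lemma \ref{DG} with $g=0$ and with $(\rho/2,\tau/2)$ in place of $(\rho,\tau)$. We get
\[
f(\xi_1,t_1)\le C\tau^{-1}\sqrt{\tau D}\le CS .
\]
Therefore $|\Gamma(\xi_1,t_1)|\le CS+48\eps V$. With Step 1 and \eqref{defS}, this proves the proposition.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{local}.}
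Fix $\eps\le1/4$ so that $C_0\sqrt\eps\le1/4$. For $0\le\sigma\le1/4$ let
\[
K_\sigma=\{|\xi-\xi_0|\le\sigma\}\times[-\sigma h,0],\qquad m(\sigma)=\max_{K_\sigma}|v| .
\]
Choose $\sigma$ which maximizes the continuous function $(\frac14-\sigma)m(\sigma)$. If the maximum is zero, then $v=0$ in $K_{1/8}$ and there is nothing to prove. Otherwise put
\[
\rho=\tfrac12(\tfrac14-\sigma),\qquad U=m(\sigma),\qquad V=2U,\qquad \tau=\eps\min\{\rho/V,\ \rho^2h\},
\]
and pick $(\xi_1,t_1)\in K_\sigma$ with $|v(\xi_1,t_1)|=U$. By maximality $m(\sigma+\rho)\le V$. Since $Q\subset K_{\sigma+\rho}$, condition \eqref{short} holds.

In Proposition \ref{key} the last term is at most $U/2$, so it can be absorbed. As $\tau^{-1}\le C(U/\rho+\rho^{-2}h^{-1})$, we are left with
\[
\rho U\le C\Big(\sqrt E+\sqrt{D_*\,\rho U}+\sqrt{D_*/h}\Big).
\]
By Young's inequality and the choice of $\sigma$,
\begin{equation}\label{m8}
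m(1/8)\le16\rho U\le C\Big(\sqrt E+D_*+\sqrt{D_*/h}\Big).
\end{equation}
This proves \eqref{locv}.

For the vorticity, let $N=E+D+1/h\ge1$. By \eqref{m8}, we have $|v|\le V:=C\sqrt{(E+D)N}$ in $K_{1/8}$, and $V\le CN$. Take $(\xi_1,t_1)=(\xi_0,0)$, $\rho=1/8$ and $\tau=c/N$. For small $c$ we have $Q\subset K_{1/8}$, and \eqref{short} holds with $\eps=1/4$. Then \eqref{winf} gives
\[
|\omega_\theta(\xi_0,0)|\le C\big(\sqrt D\,N+(E+D)\sqrt N\big)\le C\sqrt{E+D}\,N,
\]
which is \eqref{locw}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
We return to the original variables and assume $\cE>0$. Part (a) is \eqref{locv} with $E=D=\cE$ and $h=\min\{r^2,t\}$. For part (b), put
\[
d(r)=\frac1\cE\int_0^T\int_{r/2<|y'|<3r/2}|\nabla v|^2\,dy\,ds\le\frac12 .
\]
By \eqref{energy} and dominated convergence, $d(r)\to0$ as $r\to0$. By Fubini's theorem,
\[
\int_0^\infty d(r)\,\frac{dr}r\le\frac{\ln3}2 .
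\]
For $r\le\sqrt{t_0}$ use \eqref{locv} with $h=r^2$, $E=\cE$ and $D=\cE d(r)$, letting $D\to0$ if $d(r)=0$. This gives
\begin{equation}\label{Mr}
r^2M(r)\le C\cE\,d(r)\ln\Big(e+\frac1{d(r)}\Big)+C\sqrt{\cE r}.
\end{equation}
Both claims follow, since $(d\ln(e+1/d))^q\le C_q\,d$ for $0<d\le1$ and $q>1$. \qed

\begin{remark}
The numbers $d_j=\sup\{d(r):2^{-j-1}\le r\le2^{-j}\}$ are summable. Hence $d_j\le1/j$ outside a set of indices of density zero. On all the remaining small dyadic scales, \eqref{Mr} gives $M(r)\le C\cE\,r^{-2}\,\ln|\ln r|/|\ln r|$.
\end{remark}

\section{Sharpness, proof of Theorem \ref{sharp}}

\noindent\textbf{Proof of part (a).}
In $\{r>1\}$ the field $v_0$ is curl free and divergence free. So it is harmonic, and it is a stationary solution of \eqref{NS} with pressure $-|v_0|^2/2$. Setting $v=v_0$ for $t<0$, we obtain a regular solution in $\{r>1\}\times(-\infty,T)$.

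If $r=|x'|\ge3$, then $v_0$ is harmonic in $\{|y'|>r/3\}$. Caccioppoli's inequality gives $\int_{\cT(x)}|\nabla v_0|^2dy\le C\cE/r^2$. Therefore Theorem \ref{local} applies at every $t\ge0$, with $h=r^2$ and $E+D\le C\cE$. It yields
\begin{equation}\label{ext}
|v|\le C\big(\cE r^{-2}+\cE^{1/2}r^{-3/2}\big),\qquad
|\omega_\theta|\le C\big(\cE^{3/2}r^{-7/2}+\cE^{1/2}r^{-5/2}\big),\qquad r\ge3 .
\end{equation}
This proves (a) for $\cE\ge1$. \qed

\medskip
\noindent\textbf{Proof of part (b).}
Let $\Lambda$ be a large absolute constant, to be chosen in Step 4. Until then, no constant depends on $\Lambda$. Put
\[
\delta=\Lambda/\sqrt\cE,\qquad U=\cE/\Lambda,\qquad\text{so that}\quad U^2\delta^2=\cE .
\]
These will be the size and the speed of the rings. We take $\cE_*$ so large, depending on $\Lambda$, that $\delta$ is smaller than $1/4$ and than the constant $c_2$ of Step 3.

\textbf{Step 1: The initial data.} Fix a nonzero smooth function $W$, supported in the unit disc, which is odd in its second variable and nonnegative where that variable is positive. Let
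\[
\varphi(r,z)=W\Big(\frac{r-1/2}{\delta},\frac z\delta\Big).
\]
Let $v_0$ be the swirl free field with vorticity $-a\varphi\,e_\theta$ given by the Biot--Savart law, where $a>0$ is chosen so that $\|v_0\|_{L^2}^2=\cE$. Since
\[
a\int\varphi^2\,dr\,dz=\int(v_{0,r}\p_z\varphi-v_{0,z}\p_r\varphi)\,dr\,dz\le C\sqrt\cE,
\]
we have $a\le CU/\delta$.

The field $v_0$ lies in $H^k(\R^3)$ for every $k$. By \cite{L,UY,LMNP}, it generates a global smooth solution without swirl, which satisfies the energy equality. By uniqueness $v_r$ is even in $z$, while $v_z$ and $w:=-\omega_\theta$ are odd. The vorticity solves a linear parabolic system with bounded coefficients and compactly supported data. So on bounded time intervals it decays rapidly in space, with its derivatives, and $v=O(|x|^{-2})$. This justifies the integrations by parts below.

Let $\Pi=\{r>0,\ z>0\}$. Integrals over $\Pi$ are taken with respect to $dr\,dz$. The maximum principle for \eqref{Om} gives
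\begin{equation}\label{mp}
0\le w/r\le CU/\delta\quad\text{in }\Pi,\ \text{ for all }t\ge0 .
\end{equation}

\textbf{Step 2: Moments.} Define
\[
I(t)=\int_\Pi w,\qquad P(t)=\int_\Pi r^2w,\qquad Z(t)=\int_\Pi zw,\qquad m(t)=\max_{\R^3}\,r|v_r(\cdot,t)| .
\]
Initially
\begin{equation}\label{init}
I(0)+P(0)\le CU\delta,\qquad Z(0)\le C_1U\delta^2 .
\end{equation}
The equation for $w$ is
\[
\p_tw+\p_r(v_rw)+\p_z(v_zw)=\p_r(\p_rw+w/r)+\p_z^2w .
\]
On $\p\Pi$, the function $w$ and the normal component of $v$ vanish, and the inward normal derivative of $w$ is nonnegative. Multiply the equation by $1$, $r^2$ and $z$ in turn, and integrate. The interior viscous terms vanish, and the boundary terms are nonpositive. Hence
\[
I'\le0,\qquad P'\le2\int_\Pi rv_rw,\qquad Z'\le\int_\Pi v_zw .
\]
Using $w=\p_rv_z-\p_zv_r$ and $\p_zv_z=-\p_rv_r-v_r/r$, we compute (compare \cite{CJ,EY})
\[
\int_\Pi v_zw=-\frac12\int_0^\infty v_z^2(0,z)\,dz+\int_\Pi v_r\p_zv_z=-\frac12\int_0^\infty v_z^2(0,z)\,dz-\int_\Pi\frac{v_r^2}{r}.
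\]
Thus
\begin{equation}\label{mom}
I\le CU\delta,\qquad P'\le CU\delta\,m,\qquad Z'\le-\int_\Pi\frac{v_r^2}r .
\end{equation}

The stream function $\Psi(r,z)=\int_0^zrv_r(r,z')\,dz'$ vanishes on $\p\Pi$. It satisfies $\p_r\Psi=-rv_z$ and $|\Psi|\le mz$. Therefore
\[
\|v(t)\|_{L^2}^2=4\pi\int_\Pi\Psi w\le4\pi\,m(t)Z(t)\le4\pi C_1U\delta^2\,m(t).
\]
With $c_1=1/(8\pi C_1)$ we conclude that
\begin{equation}\label{low}
m(t)\ge c_1U\qquad\text{whenever}\quad\|v(t)\|_{L^2}^2\ge\cE/2 .
\end{equation}

\textbf{Step 3: The region $r\le4$.} For a ball $B(x,s)\subset\R^3$, the interior $W^{1,6}$ estimate for $-\Delta v=\curl\curl v$ gives
\[
|v(x)|+s^{1/2}[v]_{C^{1/2}(B(x,s/2))}\le Cs^{-3/2}\|v\|_{L^2(B(x,s))}+Cs\sup_{B(x,s)}|\omega_\theta| .
\]
Rotating the ball around the axis, as in \cite{LNZ}, shows that $\|v\|^2_{L^2(B(x,s))}\le C\cE s/r$. Hence
\begin{equation}\label{dc}
|v(x)|+s^{1/2}[v]_{C^{1/2}(B(x,s/2))}\le \frac{C\sqrt\cE}{s\sqrt r}+Cs\sup_{B(x,s)}|\omega_\theta| .
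\end{equation}
Take $s=\delta$ and $r\le4$. By \eqref{mp}, the right side is at most $CU/\sqrt r$. In particular,
\begin{equation}\label{near}
r|v|\le C\sqrt r\,U\qquad\text{for } r\le4 .
\end{equation}

Suppose now that, at some time, $r|v_r|\ge c_1U$ at a point with $r\le4$. We may assume $z\ge0$. By \eqref{near}, this point has $r\ge c_2>0$. The H\"older bound in \eqref{dc} then shows that $|v_r|\ge c_1U/8$ in a meridian disc of radius $c\delta$ around it. At least half of this disc lies in $\Pi$. By \eqref{mom}, at such a time
\begin{equation}\label{drop}
Z'\le-c_3U^2\delta^2 .
\end{equation}

\textbf{Step 4: The rings escape.} Let $\Theta=2C_1/c_3$ and $T_1=\Theta/U$. We claim that
\begin{equation}\label{claim}
r|v_r|\ge c_1U\quad\text{at some point with } r>4 \text{ and } 0<t\le T_1 .
\end{equation}
Suppose not. Then $m\le CU$ on $(0,T_1]$, by \eqref{near}. So \eqref{init} and \eqref{mom} give $P\le C(1+\Theta)U\delta$ there. By \eqref{mp},
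\[
\|\nabla v\|_{L^2}^2=4\pi\int_\Pi rw^2\le \frac{CU}{\delta}P\le C(1+\Theta)U^2 .
\]
The energy lost up to time $T_1$ is therefore at most
\[
C\Theta(1+\Theta)U=C\Theta(1+\Theta)\,\cE/\Lambda .
\]
We now fix $\Lambda$ so that this is at most $\cE/2$. Then \eqref{low} applies at every time in $(0,T_1]$. By our supposition, the maximum $m(t)$ is attained in $\{r\le4\}$. So \eqref{drop} holds throughout, and
\[
Z(T_1)\le C_1U\delta^2-c_3\Theta U\delta^2<0 .
\]
This contradicts $w\ge0$ and proves \eqref{claim}.

\textbf{Step 5: Conclusion.} Let $(x_*,t_*)$ be the point in \eqref{claim}, and let $r_*=|x_*'|$. By \eqref{ext},
\[
c_1\cE/\Lambda\le r_*|v(x_*,t_*)|\le C\cE/\sqrt{r_*}.
\]
Since $\Lambda$ is now an absolute constant, $4<r_*\le C$ and $|v(x_*,t_*)|\ge c\cE$.

Finally apply \eqref{dc} at $(x_*,t_*)$ with $s=A/\sqrt\cE$. Choose the absolute constant $A$ so that the first term on the right is at most $|v(x_*,t_*)|/2$, and enlarge $\cE_*$ so that $s\le1$. Then $|\omega_\theta|\ge c\cE^{3/2}$ somewhere in $B(x_*,1)$ at time $t_*$. This proves (b). \qed

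\medskip
To obtain the local solutions of Remark \ref{scope}, extend this example to negative times as in part (a), and pass to $\cE\,v(\cE x,\cE^2t)$. Then $E+D\le C$, and the two points found in Step 5 move to distance $r$ comparable to $1/\cE$ from the axis. At these points $|v|\ge cr^{-2}$ and $|\omega_\theta|\ge cr^{-7/2}$, respectively.

\section{Appendix: a bound for $\omega_r$ and $\omega_z$}

For solutions with bounded $rv_\theta$, Zhang and Tong \cite{ZT} proved $|\omega_r|+|\omega_z|\le C|\ln r|\,r^{-17/2}$. The results above lower the exponent to $11/4$.

\begin{proposition}
Let $v$ be as in Theorem \ref{main}, and let $r=|x'|\le\min\{\cE,\sqrt t\}$. Let $G$ be the supremum of $|\Gamma|$ over $B(x,r/2)\times[t-r^2/2,t]$. Then
\[
|\omega_r(x,t)|+|\omega_z(x,t)|\le CG\,\cE^{3/4}\,r^{-11/4}\ln^{1/2}(e+\cE/r).
\]
\end{proposition}

In the setting of \cite{LNZ}, the maximum principle \cite{CL} gives $G\le\|rv_{0,\theta}\|_{L^\infty}$. In general $G\le C\cE/r$, by Theorem \ref{main}.

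\begin{proof}
By scaling we may take $r=1$, so that $\cE\ge1$ and $t\ge1$. In $B(x,1/2)\times[t-1/2,t]$, Theorem \ref{local} gives $|b|\le C\cE$ and $|\omega_\theta|\le C\cE^{3/2}$. Since $\Div b=0$ and $\curl b=\omega_\theta e_\theta$, the standard interior log-Lipschitz estimate gives, for $y,\tilde y\in B(x,1/4)$ and the same times,
\[
|b(y,s)-b(\tilde y,s)|\le C\cE^{3/2}|y-\tilde y|\ln\big(e+|y-\tilde y|^{-1}\big).
\]
Put $\eta=c\,\cE^{-3/4}\ln^{-1/2}(e+\cE)$, and let $X(s)$ be the trajectory of $b$ with $X(t)=x$. If $c$ is small, then $\eta\le1/8$ and $|X(s)-x|\le C\cE\eta^2\le1/8$ for $t-\eta^2\le s\le t$. By \eqref{Gam}, the function
\[
(y,s)\mapsto\Gamma\big(X(t+\eta^2s)+\eta y,\ t+\eta^2s\big),\qquad |y|<1,\quad -1<s\le0,
\]
solves the heat equation with a drift bounded by
\[
C\cE^{3/2}\eta^2\ln(e+1/\eta)+4\eta\le C .
\]
The interior gradient estimate for such equations gives $|\nabla\Gamma(x,t)|\le CG/\eta$. Since $r\omega_r=-\p_z\Gamma$ and $r\omega_z=\p_r\Gamma$, the proposition follows.
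\end{proof}

\end{document}
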